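# Lebesgue's universal cover problem for translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A translation cover is a convex set that contains a translate of every set of diameter 1. First, we solve Lebesgue's problem for translation covers in the plane. The least area is $\frac\pi6+2\sqrt3-3\approx0.9877$, and the only minimizer is the unit square with its corners rounded by four elliptic arcs. Second, we show that the same set solves the convex Kakeya problem for the equilateral triangle. Finally, we allow rotations and show that in every dimension $d$, a centrally symmetric polytope with at most $\frac73d-1$ facets that circumscribes a ball of diameter 1 is a universal cover. For odd $d$, the previous bound was $2d+2$.

## 1. Introduction

**Definition 1.** A closed convex set $K\subset\mathbb R^d$ is a **universal cover** if it contains a congruent copy of every set of diameter 1. It is a **translation cover** if the copy can always be taken to be a translate. We write $|K|$ for the area of a plane set.

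Lebesgue's question of 1914 asks for the least area of a universal cover in $\mathbb R^2$. It is still open, with a lower bound of $0.8344$ due to Mishra [Mi] and an upper bound of $0.8440936$ due to Gibbs [G]. For $\mathbb R^3$, see Chen [C].

For translation covers, Makeev [M2] and Bezdek and Connelly [BC2] proved that Jung's ball has the least mean width in every dimension. Arman, Bondarenko, Prymak, and Radchenko showed that its volume is optimal up to a subexponential factor as $d\to\infty$ [ABPR]. In the plane, however, Jung's disk has area $\frac\pi3$ and is beaten by the unit square. See [BC1] and [BMP, Section 11.4] for the history of the area problem.

The square can be truncated. For $0\le\psi\le\frac\pi3$, let
$$C_\psi=\{(1-\cos s,\,1-\cos t):s,t\ge0,\ s+t<\psi\},$$
and let $\Gamma_\psi$ be the elliptic arc defined in the same way with $s+t=\psi$. Then
$$g(\psi):=|C_\psi|=\int_0^\psi\sin s\,(1-\cos(\psi-s))\,\mathrm ds=1-\cos\psi-\tfrac12\psi\sin\psi .$$
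Let $Q$ be the square $[0,1]^2$ with $C_{\pi/6}$ and its mirror images at the other three corners removed. It is a compact convex set of area
$$A_0=1-4g(\tfrac\pi6)=\tfrac\pi6+2\sqrt3-3=0.987700\ldots$$

The set $Q$ is classical: it is the region swept by a Reuleaux triangle turning in a square. To our knowledge, its use as a cover goes back to Rennie [Re]. We prove that it is optimal.

**Theorem 2.** The least area of a translation cover in $\mathbb R^2$ is $\frac\pi6+2\sqrt3-3$. It is attained exactly by the sets congruent to $Q$.

The lower bound needs only one test shape.

**Theorem 3.** If a compact convex set $K\subset\mathbb R^2$ contains a translate of every equilateral triangle of side 1, then $|K|\ge A_0$. Equality holds only if $K$ is congruent to $Q$.

In particular, $Q$ is the smallest convex set in which an equilateral triangle of side 1, or a Reuleaux triangle of width 1, can be turned around. The same question for a segment is Kakeya's problem for convex sets, solved by Pál [P]. Ahn et al. solved the version with perimeter in place of area for every convex figure [A+].

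We prove Theorems 2 and 3 in Sections 2 and 3, without computer assistance. A winding number argument finds two rectangles in $K$, each with a side of length 1. They determine a rhombus, and we compare the parts of $K$ outside this rhombus with the corners that $K$ misses.

Our last result concerns covers with rotations. For unit vectors $v_1,\dots,v_n$ spanning $\mathbb R^d$, write, as in [C],
$$K^d(v_1,\dots,v_n)=\{x\in\mathbb R^d:|\langle x,v_i\rangle|\le\tfrac12\text{ for all }i\}.$$
Let $N(d)$ be the least $n$ for which some polytope of this form is not a universal cover. Makeev proved $N(d)\ge d+2$ [M1]. Chen proved $N(d)\le2d$, with equality for powers of 2, and raised the lower bound for even $d$ [C]. These lower bounds are at most $d+2^e+2$, where $2^e$ is the largest power of 2 dividing $d$, and for odd $d$ the bound remained $d+2$. In Section 4 we show that $N(d)-d$ grows linearly, whatever the arithmetic of $d$. We do not determine $N(d)$ exactly.

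**Theorem 4.** If $6n\le7d-3$, then every $K^d(v_1,\dots,v_n)$ is a universal cover.

## 2. Two Rectangles

In Sections 2 and 3 we identify $\mathbb R^2$ with $\mathbb C$ and put $\rho=1/\sqrt3$. A **unit triangle** is an equilateral triangle of side 1. Each one is a translate of some
$$T(\theta)=\operatorname{conv}\{\rho e^{i(\theta+2\pi j/3)}:j=0,1,2\}.$$
We write $h_K$ for the support function of $K$, and $w_K(u)=h_K(u)+h_K(-u)$ for its width in direction $u\in S^1$.

**Definition 5.** Following [A+], we call a set $K$ satisfying the hypothesis of Theorem 3 a **keyhole**. A unit vector $u$ is **good** for $K$, with **length** $l\ge\rho$, if $K$ contains

- a rectangle with side vectors $u$ and $l\,iu$, and
- the two unit triangles erected on its two sides parallel to $u$, each pointing toward the opposite side.

If $u$ is good, then so is $-u$. For $Q$, both coordinate directions are good with length $\sqrt3-1$. We first show that a small keyhole is narrow in every good direction.

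**Lemma 6.** Let $u$ be good for a keyhole $K$, with length $l$, and let $w_K(u)=1+\eta$.

(i) If $|K|<1$, then $w_K(u)<2\rho$.

(ii) If $|K|\le A_0$, then $0\le\eta<0.102$ and $l\ge\rho+2\rho\eta$.

*Proof.* Take $u$ horizontal and write $w=w_K(u)$. Let $\mu(s)$ be the length of the interval of those $x$ over which $K$ has a vertical chord of length at least $s$. Let $m$ be the length of the longest vertical chord. Then $\mu$ is concave on $[0,m]$, $\mu(0)=w$, and $|K|=\int_0^m\mu$.

The set $K$ contains two unit triangles with a vertical side, one pointing right and one pointing left. The vertical side of the first is at distance at least $\frac{\sqrt3}2$ from the right supporting line of $K$. That of the second is at distance at least $\frac{\sqrt3}2$ from the left supporting line. Hence $m\ge1$ and $\mu(1)\ge\sqrt3-w$.

The apexes of the two triangles in Definition 5 lie on one vertical line, so $m\ge\sqrt3-l$. Put $\lambda=\min(l,\sqrt3-1)$. Then $\rho\le\lambda<1\le\sqrt3-\lambda\le m$, and the rectangle gives $\mu(\lambda)\ge1$. By concavity, the trapezoid rule with nodes $0,\lambda,1,\sqrt3-\lambda$ gives
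$$\begin{aligned}2|K|&\ge\lambda(w+1)+(1-\lambda)(1+\sqrt3-w)+(\sqrt3-\lambda-1)(\sqrt3-w)\\&=2-3(\lambda-\rho)(2\rho-w).\end{aligned}$$
This proves (i).

For (ii), let $\kappa=2\rho-1=0.154700\ldots$ We have $0\le\lambda-\rho\le\kappa$ and
$$(\lambda-\rho)(\kappa-\eta)\ge\tfrac23(1-A_0)>0.00819. \tag{1}$$
Thus $\eta<\kappa-0.00819/\kappa<0.102$, and $\eta\ge0$ because of the rectangle. Also
$$2\rho\eta\,(\kappa-\eta)\le\tfrac12\rho\kappa^2<0.007.$$
Comparing with (1) gives $2\rho\eta<\lambda-\rho\le l-\rho$. ∎

The next lemma uses a theorem of Rogers and Shephard [RS]: for finitely many points $z_j$, real numbers $a_j$, and a fixed vector $v$, the area of $\operatorname{conv}\{z_j+ta_jv\}$ is a convex function of $t$.

**Lemma 7.** Suppose a convex set $K$ contains $p_j+T(\theta+\frac{j\pi}2)$ for $j=0,1,2,3$. If $p_2-p_0$ and $p_3-p_1$ are linearly dependent over $\mathbb R$, then $|K|\ge1$.

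*Proof.* For $j=0,1$, let $T_j=T(\theta+\frac{j\pi}2)$ and $D_j=\frac12(p_j-p_{j+2})$, and put
$$M_j(t)=\operatorname{conv}\big((T_j+tD_j)\cup(-T_j-tD_j)\big).$$
These sets are symmetric about 0, and $K$ contains translates of $M_0(1)$ and $M_1(1)$. The function $v\mapsto|\operatorname{conv}(M_0(1)\cup(M_1(1)+v))|$ is even, and it is convex on every line by [RS]. So it is least at $v=0$. Hence $|K|\ge f(1)$, where
$$f(t)=|\operatorname{conv}(M_0(t)\cup M_1(t))|.$$

Since $D_0$ and $D_1$ are multiples of one vector, $f$ is convex by [RS]. For small $|t|$, it is the area of a convex 12-gon with vertices $z_j=\rho e^{i(\theta+j\pi/6)}+tc_j$, where $c_{j+4}=c_j\in\{\pm D_0,\pm D_1\}$. So
$$f(t)=\tfrac12\sum_{j=0}^{11}\operatorname{Im}(\bar z_jz_{j+1}).$$
The constant term is $3\rho^2=1$. The linear terms with indices $j,j+4,j+8$ cancel. The quadratic terms vanish because the $c_j$ are parallel. Thus the convex function $f$ equals 1 near $t=0$, and so $f(1)\ge1$. ∎

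**Proposition 8.** A keyhole $K$ with $|K|<1$ has two good directions that make an angle in $[\frac\pi3,\frac\pi2]$.

*Proof.* Suppose first that there is a continuous $\frac{2\pi}3$-periodic function $p:\mathbb R\to\mathbb C$ with $p(\theta)+T(\theta)\subset K$ for all $\theta$. Put
$$\xi(\theta)=e^{-i\theta}\big(p(\theta+\pi)-p(\theta)\big).$$
Regard $p(\theta)+\rho e^{i\theta}$ as the apex of the triangle at $\theta$, and the opposite side as its base. For the triangles at $\theta$ and $\theta+\pi$, the vector from the midpoint of the first base to that of the second is $(\rho+\xi(\theta))e^{i\theta}$. The vector from the second apex to the first is $(2\rho-\xi(\theta))e^{i\theta}$. Therefore
$$ie^{i\theta}\text{ is good if }\xi(\theta)\in[0,\infty),\qquad\text{and}\qquad w_K(e^{i\theta})\ge2\rho-\operatorname{Re}\xi(\theta). \tag{2}$$

By Lemma 7,
$$\operatorname{Re}\big(\overline{\xi(\theta)}\,\xi(\theta+\tfrac\pi2)\big)\ne0\quad\text{for all }\theta. \tag{3}$$
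In particular $\xi$ has no zeros, so it has a continuous argument $\phi:\mathbb R\to\mathbb R$. The periodicity of $p$ gives $\xi(\theta+\frac\pi3)=e^{2\pi i/3}\xi(\theta)$. Hence there is an integer $m\equiv1\pmod3$ with
$$\phi(\theta+\tfrac\pi3)=\phi(\theta)+\tfrac{2\pi m}3\quad\text{for all }\theta. \tag{4}$$
As $m\ne0$, we have $\phi(\theta_0)=0$ for some $\theta_0$, and $ie^{i\theta_0}$ is good.

*Claim:* $m$ is even.

By Lemma 6(i), $w_K(ie^{i\theta_0})<2\rho$, so $\operatorname{Re}\xi(\theta_0+\frac\pi2)>0$ by (2). The quantity in (3) is therefore positive at $\theta_0$, and hence everywhere. So there is an integer $k$ such that
$$|\phi(\theta+\tfrac\pi2)-\phi(\theta)-2\pi k|<\tfrac\pi2\quad\text{for all }\theta.$$
Using this at $\theta$ and $\theta+\frac\pi2$ and comparing with (4), we get $|2\pi m-4\pi k|<\pi$. Thus $m=2k$, which proves the claim.

On $[\theta_0+\frac\pi3,\theta_0+\frac{2\pi}3]$, the function $\phi$ goes from $\frac{2\pi m}3$ to $\frac{4\pi m}3$. So it takes the value $\pi m\in2\pi\mathbb Z$, which gives a second good direction. After reversing that direction if necessary, the angle is in $[\frac\pi3,\frac\pi2]$.

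In general, let $K_\varepsilon$ be the closed $\varepsilon$-neighborhood of $K$, with $\varepsilon$ so small that $|K_\varepsilon|<1$. Choose $p(\theta)$ with $p(\theta)+T(\theta)\subset K$ at the points of a fine subdivision of $\mathbb R/\frac{2\pi}3\mathbb Z$, and interpolate linearly. By convexity, $p(\theta)+T(\theta)\subset K_\varepsilon$ for all $\theta$, so the proposition holds for $K_\varepsilon$. Now let $\varepsilon\to0$ along a sequence for which the two rectangles and their triangles converge. ∎

## 3. The Smallest Translation Cover

We need an estimate for the area that a keyhole can miss at one corner of a rhombus.

**Lemma 9.** Let $0\le\psi\le\frac\pi3$ and $q=1-\cos\psi$. Let $x,y$ be affine coordinates on the plane whose gradients are unit vectors at angle $\frac\pi3+\psi$. Suppose that a keyhole $K$ lies in $\{x\le1+H,\ y\le1+H'\}$ and contains the points $(a,0)$ and $(0,b)$, where $H,H',a,b\ge0$. Let $K^+=K+[0,\infty)^2$ in these coordinates. Then $K^+\supset\Gamma_\psi+(H,H')$, and
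$$\iint_{[0,\infty)^2\setminus K^+}\mathrm dx\,\mathrm dy\le g(\psi)+\tfrac12H(b+q)+\tfrac12H'(a+q).$$

*Proof.* Let $s,t\ge0$ with $s+t=\psi$. Inside the angle between $\nabla x$ and $\nabla y$, take the unit vector $e$ at angle $s$ from $\nabla x$ and the unit vector $e'$ at angle $t$ from $\nabla y$. They make an angle of $\frac\pi3$, so $K$ contains $z$, $z+e$, $z+e'$ for some $z$. Then
$$x(z)\le1+H-\cos s,\qquad y(z)\le1+H'-\cos t.$$
This is the first assertion.

Since $K^+$ is convex, it contains the following path. Go straight from $(a,0)$ to $(q+H,H')$, follow $\Gamma_\psi+(H,H')$ to $(H,q+H')$, and go straight to $(0,b)$. Every ray from 0 in the quadrant meets this path, and from there on it stays in $K^+$. So $[0,\infty)^2\setminus K^+$ is covered by the segments joining 0 to the path.

The two straight pieces contribute $\frac12aH'$ and $\frac12bH$. Along the arc, $x$ decreases and $y$ increases, so it contributes
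$$\tfrac12\int(x\,\mathrm dy-y\,\mathrm dx)=g(\psi)+\tfrac12q(H+H').\qquad∎$$

*Proof of Theorem 3.* Let $K$ be a keyhole with $|K|\le A_0$. We shall show that $K$ is congruent to $Q$.

By Proposition 8, there are good directions $u_1,u_2$ at angle $\frac\pi2-\delta$, where $0\le\delta\le\frac\pi6$. Let $\Pi_1,\Pi_2$ be their rectangles, let $l_1,l_2$ be their lengths, and let $\eta_j=w_K(u_j)-1$. Put
$$c=\cos\delta,\qquad\psi_\pm=\tfrac\pi6\pm\delta,\qquad q_\pm=1-\cos\psi_\pm,\qquad\tau=q_++q_-=2-\sqrt3c.$$
Note that $q_+-q_-=\sin\delta$ and $2\rho c\ge1$. By Lemma 6(ii),
$$0\le\eta_j<0.102,\qquad l_jc\ge\rho c+\eta_j. \tag{5}$$

Use the coordinates $x=\langle\cdot,u_1\rangle$ and $y=\langle\cdot,u_2\rangle$, with the origin chosen so that $\Pi_1\subset\{0\le x\le1\}$ and $\Pi_2\subset\{0\le y\le1\}$. Area measured in these coordinates is $c$ times the true area. Let $P$ be the rhombus $\{0\le x,y\le1\}$. Write the smallest coordinate box containing $K$ as
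$$[-H_W,1+H_E]\times[-H_S,1+H_N].$$
The four numbers $H$ are nonnegative, with $H_W+H_E=\eta_1$ and $H_S+H_N=\eta_2$.

*The sides of $P$.*

The vector $u_1$ has coordinates $(1,\sin\delta)$. So for some real $\alpha,\beta$, the lower vertices of $\Pi_1$ are
$$(0,\,q_-+\alpha),\qquad(1,\,q_++\alpha),$$
and its upper vertices are
$$(0,\,1-q_+-\beta),\qquad(1,\,1-q_--\beta).$$
In the unit triangle on the lower side, the edge from $(0,q_-+\alpha)$ to the apex makes the angle $\psi_-$ with $u_2$. So this apex has $y=1+\alpha$. Likewise the apex of the other triangle has $y=-\beta$. Moreover $l_1c=1-\tau-\alpha-\beta$. With (5), we obtain
$$\alpha\le H_N,\qquad\beta\le H_S,\qquad\alpha+\beta\le2\rho c-1-\eta_1. \tag{6}$$

Since $q_\pm\le\frac12$, the numbers $q_\pm+\alpha$ and $q_\pm+\beta$ are less than 1. Hence $\Pi_1$ meets the sides $x=0$ and $x=1$ of $P$. In the same way, $\Pi_2$ meets the other two sides. So $K$ meets each side of $P$ in a nonempty segment. Call the coordinate distances from the two ends of a side to this segment the **gaps** of that side. Let $G_1$ be the sum of the four gaps on $x=0$ and $x=1$, and let $G_2$ be the sum of the other four. We claim that
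$$G_1\le2\tau+2\rho c-1-\eta_1+\eta_2,\qquad G_2\le2\tau+2\rho c-1-\eta_2+\eta_1. \tag{7}$$

By symmetry it suffices to treat $G_1$. With $r^+=\max(r,0)$, we have
$$G_1\le\big[(q_-+\alpha)^++(q_-+\beta)^+\big]+\big[(q_++\alpha)^++(q_++\beta)^+\big].$$
By (6), the first bracket is at most $2q_-+\eta_2$. It remains to bound the second by $2q_++2\rho c-1-\eta_1$. If both of its terms are positive, this follows from (6). Otherwise the bracket is at most $q_++\eta_2$, and the bound holds because
$$q_++2\rho c-1=\rho\sin(\tfrac\pi6+\delta)\ge\tfrac\rho2>0.204>\eta_1+\eta_2.$$
This proves (7).

*The area outside $P$.*

Let $L_W,L_E,L_S,L_N$ be the coordinate lengths of the four segments in which $K$ meets the sides of $P$. Thus $L_W+L_E=2-G_1$ and $L_S+L_N=2-G_2$.

In this paragraph, treat $x,y$ as Cartesian coordinates. The mixed area of plane convex sets is $V(K,M)=\frac12\int h_K\,\mathrm dS_M$, where $S_M$ is the length measure of $\partial M$ on outer normals. It is monotone in each argument, and $V(M,M)$ is the area of $M$ [S, Section 5.1]. Take $M=K\cap P$. Then $h_K\ge h_M$ everywhere. At the outer normal of a side of $P$, the measure $S_M$ has an atom of the corresponding mass $L$, and $h_K-h_M$ equals the corresponding $H$. So $V(K,K)\ge V(K,M)$ gives
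$$c|K|\ge c|K\cap P|+\tfrac12(L_WH_W+L_EH_E+L_SH_S+L_NH_N). \tag{8}$$

*The area missed inside $P$.*

Apply Lemma 9 at the four vertices of $P$. We use the coordinates $(x,y)$ and $(1-x,1-y)$ with $\psi=\psi_-$, and the coordinates $(1-x,y)$ and $(x,1-y)$ with $\psi=\psi_+$. In each case $a$ and $b$ are the two gaps at the vertex.

If $z\in P\setminus K$, some linear function is smaller at $z$ than its minimum on $K$. In one of the four coordinate systems its coefficients are nonnegative, and for that system $z\notin K^+$. So the four sets estimated in Lemma 9 cover $P\setminus K$.

The number $H_E$ occurs in the estimates for the two vertices on $x=0$. The gaps of that side add up to $1-L_W$, so the total coefficient of $H_E$ is $\frac12(1-L_W+\tau)$. The other three coefficients are similar. Since $c|P|=1$ and $L_E-(1-L_W+\tau)=1-\tau-G_1$, inequality (8) becomes
$$c|K|\ge1-2g(\psi_+)-2g(\psi_-)+\tfrac12\eta_1(1-\tau-G_1)+\tfrac12\eta_2(1-\tau-G_2). \tag{9}$$

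*The final estimate.*

The addition formulas give
$$1-2g(\psi_+)-2g(\psi_-)=cA_0+\sqrt3\,\delta\sin\delta-3(1-c).$$
Substitute (7) into (9), and use $2-3\tau-2\rho c=7\rho c-4$. With $\bar\eta=\frac12(\eta_1+\eta_2)$, we get
$$c(|K|-A_0)\ge\sqrt3\,\delta\sin\delta-3(1-c)-(4-7\rho c)\bar\eta+\tfrac12(\eta_1-\eta_2)^2. \tag{10}$$

Suppose $\delta>0$. The function $\delta\sin\delta/(1-\cos\delta)=\delta\cot\frac\delta2$ is decreasing, so
$$\sqrt3\,\delta\sin\delta-3(1-c)\ge\big(\tfrac\pi6(3+2\sqrt3)-3\big)(1-c)>0.384\,(1-c).$$
We also have $4-7\rho c\le(2+\sqrt3)(1-c)$, since both sides are affine in $c$ and the inequality holds at $c=\frac{\sqrt3}2$ and at $c=1$. By (5),
$$(4-7\rho c)\bar\eta\le0.102\,(2+\sqrt3)(1-c)<0.381\,(1-c).$$
So (10) gives $|K|>A_0$, a contradiction.

Therefore $\delta=0$, and $P$ is a unit square. Since $7\rho>4$, inequality (10) now forces $\eta_1=\eta_2=0$. By the first assertion of Lemma 9, the set $[0,\infty)^2\setminus K^+$ lies in $C_{\pi/6}$ at each vertex. These four sets cover $P\setminus K$, so $K\supset Q$. As $|K|\le A_0=|Q|$, we conclude that $K=Q$. ∎

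*Proof of Theorem 2.* A translation cover of finite area is bounded, so it is a keyhole. By Theorem 3, only the known fact that $Q$ is a translation cover remains. We include its proof.

Every set of diameter 1 lies in a set $X$ of constant width 1 [MMO, Thm. 7.2.2]. Translate $X$ into $[0,1]^2$. It then touches all four sides, so it contains points $a=(1,y_0)$ and $b=(x_0,1)$. Suppose it also contains a point $z=(1-\cos s,1-\cos t)$ with $s,t\ge0$ and $s+t<\frac\pi6$. From $\|a-z\|\le1$ and $\|b-z\|\le1$ we get
$$1-y_0\ge\cos t-\sin s>0,\qquad1-x_0\ge\cos s-\sin t>0.$$
Hence $\|a-b\|^2\ge2-2\sin(s+t)>1$, which is impossible. The other three corners are symmetric, so $X\subset Q$. ∎

## 4. Universal Covers with Few Facets

The lower bounds for $N(d)$ in [C] come from the involution $A\mapsto-A$ of $SO(d)$, which does not exist for odd $d$. We instead split the normals into two groups and change the sign of each group by its own involution.

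**Lemma 10.** Let $B$ be a finite CW complex of dimension $a$, and let $\mathcal E\subset B\times\mathbb R^d$ be a vector subbundle of rank $m\le d-a-b-1$. Then there is a continuous map $\Phi:B\times S^b\to SO(d)$ such that $\Phi(x,-y)$ and $-\Phi(x,y)$ agree on the fiber $\mathcal E_x$.

*Proof.* Let $\mathcal V\to B$ be the bundle of linear isometric embeddings $\mathcal E_x\to\mathbb R^d$. Its fiber is the Stiefel manifold of $m$-frames in $\mathbb R^d$. This is $(d-m-1)$-connected, and hence $(a+b)$-connected.

A map $\sigma:B\times S^b\to\mathcal V$ over $B$ with $\sigma(x,-y)=-\sigma(x,y)$ is a section of a bundle with the same fiber over $B\times\mathbb{RP}^b$. The base has dimension $a+b$, so $\sigma$ exists by obstruction theory. For the same reason, $\sigma$ is homotopic over $B$ to the map that sends $(x,y)$ to the inclusion of $\mathcal E_x$. The homotopy need not be odd.

Restriction to $\mathcal E$ defines a fiber bundle $B\times SO(d)\to\mathcal V$, and the inclusion lifts to the identity matrix. By homotopy lifting, $\sigma$ has a lift as well, and this lift is $\Phi$. ∎

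*Proof of Theorem 4.* Let $k=n-d$, so that $d\ge6k+3$. We start with the standard reduction to odd functions [M1], [K]. It suffices to cover a set $X$ of constant width 1. Put $s(v)=\frac12(h_X(v)-h_X(-v))$. Then $X\subset A(K^d(v_1,\dots,v_n))+b$ if and only if $s(Av_i)=\langle b,Av_i\rangle$ for all $i$. Let $L=\{(\langle z,v_i\rangle)_{i=1}^n:z\in\mathbb R^d\}$. We need a zero of
$$F:SO(d)\to\mathbb R^n/L\cong\mathbb R^k,\qquad F(A)=(s(Av_i))_{i=1}^n+L.$$

Choose a subspace $U$ of dimension $k+1$ orthogonal to $v_1,\dots,v_{d-k-1}$. Let $E$ be spanned by $U$ and the remaining $2k+1$ vectors $v_i$, so that $\dim E\le3k+2$. Splitting the indices in this way gives $F=F_1+F_2$, where $F_1$ is an odd function of $A|_{U^\perp}$ and $F_2$ is an odd function of $A|_E$.

By Lemma 10 with $B$ a point and $b=k$, there is a map $\Psi:S^k\to SO(d)$ with $\Psi(-x)=-\Psi(x)$ on $U^\perp$. Since $E^\perp\subset U^\perp$, the maps $\Psi(x)$ and $\Psi(-x)$ send $E^\perp$ to the same subspace. Hence $\Psi(-x)E=\Psi(x)E$. These subspaces form a bundle over $\mathbb{RP}^k$ of rank at most $3k+2\le d-3k-1$.

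Apply Lemma 10 to this bundle with $b=2k$ to get $\Phi$, and define
$$A:S^k\times S^{2k}\to SO(d),\qquad A(x,y)=\Phi([x],y)\,\Psi(x).$$
Then $A(-x,y)=-A(x,y)$ on $U^\perp$, and $A(x,-y)=-A(x,y)$ on $E$. So $F_1\circ A$ is odd in $x$, and $F_2\circ A$ is odd in $y$.

Split $F\circ A$ into four parts according to parity in $x$ and in $y$. The part that is even in both variables vanishes identically. The other three parts form a section of
$$\lambda_1^{\oplus k}\oplus\lambda_2^{\oplus k}\oplus(\lambda_1\otimes\lambda_2)^{\oplus k}\longrightarrow\mathbb{RP}^k\times\mathbb{RP}^{2k},$$
where $\lambda_1,\lambda_2$ are the tautological line bundles. We finish with a computation familiar from mass partition problems (compare [Ra]). In the cohomology ring $\mathbb F_2[\alpha,\beta]/(\alpha^{k+1},\beta^{2k+1})$ of the base, the top Stiefel–Whitney class of this bundle is
$$\alpha^k\beta^k(\alpha+\beta)^k=\alpha^k\beta^{2k}\ne0.$$
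So the three parts have a common zero $(x,y)$, and $F(A(x,y))=0$. ∎

## References

[A+] H.-K. Ahn, S. W. Bae, O. Cheong, J. Gudmundsson, T. Tokuyama, and A. Vigneron (2014), A generalization of the convex Kakeya problem, *Algorithmica* **70**, 152–170; arXiv:1209.2171.

[ABPR] A. Arman, A. Bondarenko, A. Prymak, and D. Radchenko (2025), On asymptotic Lebesgue's universal covering problem, arXiv:2512.04023.

[BC1] K. Bezdek and R. Connelly (1989), Covering curves by translates of a convex set, *Amer. Math. Monthly* **96**:9, 789–806.

[BC2] ——— (1998), The minimum mean width translation cover for sets of diameter one, *Beiträge Algebra Geom.* **39**:2, 473–479.

[BMP] P. Brass, W. Moser, and J. Pach (2005), *Research Problems in Discrete Geometry*.

[C] Y. Chen (2026), Note on Lebesgue's universal cover problem, arXiv:2607.27227.

[G] P. Gibbs (2018), An upper bound for Lebesgue's covering problem, arXiv:1810.10089.

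[K] G. Kuperberg (1999), Circumscribing constant-width bodies with polytopes, *New York J. Math.* **5**, 91–100.

[M1] V. V. Makeev (1981), Universal covers. I, *Ukr. Geom. Sb.* **24**, 70–79 (in Russian).

[M2] ——— (1990), Extremal coverings, *Math. Notes* **47**, 570–572.

[Mi] U. Mishra (2026), Curves of constant width and Lebesgue's covering problem, arXiv:2608.30538.

[MMO] H. Martini, L. Montejano, and D. Oliveros (2019), *Bodies of Constant Width*.

[P] J. Pál (1921), Ein Minimumproblem für Ovale, *Math. Ann.* **83**, 311–319.

[Ra] E. A. Ramos (1996), Equipartition of mass distributions by hyperplanes, *Discrete Comput. Geom.* **15**, 147–167.

[Re] B. C. Rennie (1977), The search for a universal cover, *Eureka* (later *Crux Mathematicorum*) **3**, 62–63.

[RS] C. A. Rogers and G. C. Shephard (1958), Some extremal problems for convex bodies, *Mathematika* **5**, 93–102.

[S] R. Schneider (2014), *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed.
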